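# Pure and identical heralded single photons from inhomogeneous birefringent optical fiber

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that birefringent fibers need not be homogeneous, or alike, to herald pure and identical single photons. Two pump pulses walk through each other in the fiber, and their temporal phases are given by an explicit formula in terms of its birefringence profile. No photons are filtered and the pair rate is unchanged. A linear drift of the birefringence is cancelled exactly, and for a general profile we prove a non-perturbative bound on the remaining error. We also prove that no other pump envelopes do better, to leading order, when the inhomogeneity is weak or the photon is short. In a smooth fiber the optimal infidelity falls as the eighth power of the photon duration. In the standard low-gain model with first-order dispersion, and with representative O-band parameters, any number of fibers whose birefringence drifts by at most 1% per meter give a purity above 99.98% and pairwise interference visibilities above 99.97%.

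## 1. Introduction

Multi-photon interference underlies linear optical quantum computing and photonic quantum simulation [1]. It requires photons that are pure and that occupy the same wave packet, although they come from different sources. The second requirement is often the harder one. A recent thin-film lithium niobate source, for example, has a purity of 99.0% but an interference visibility of 84.4% between separately fabricated chips [2].

Four wave mixing (FWM) in commercial birefringent fiber is an inexpensive way to herald such photons [3–6]. Lugani, Francis-Jones, Boutari and Walmsley [5] used it to build a telecom O-band source that can reach a purity of 85%. They found their fiber to be homogeneous over 45 cm, enough for about four identical sources, whereas a 1 m sample showed several distinct phase matching features. Two effects limit such a source: the interaction starts and stops abruptly at the fiber ends, and the phase mismatch varies along the fiber.

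The first effect has a known remedy. Two Gaussian pumps that walk completely through each other turn the interaction on and off smoothly, and can give a factorable state in a uniform fiber [7,8]. Dual pumping has been demonstrated in birefringent fiber [9].

The second effect has been only partly overcome. Koefoed et al. [10] showed numerically that core radius fluctuations of 1% can reduce the purity of a dual-pump source from 1.00 to 0.64, and they designed a custom fiber that is insensitive to them at first order. Borghi and Pavesi [11] proposed tapering a waveguide and using the pump delay to select a point with the desired phase matching. This aligns the spectra of different sources, but the gradient lowers their calculated purity from 0.998 to 0.98 or 0.91, depending on the taper. Fabrication errors can also be corrected by reprogramming a second-order nonlinearity [12], an option that standard fiber does not offer. Pump chirp is a known way to cancel correlations caused by uniform group velocity dispersion [13]. To our knowledge, it has not been determined how much of an arbitrary longitudinal inhomogeneity the pumps can undo.

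In this paper we answer that question for a Gaussian target photon. We construct the compensating pump phases (Sec. 3), bound the error and prove asymptotic optimality among all pump envelopes (Sec. 4), and apply the result to many sources (Sec. 5). The construction uses least-squares approximation by ridge functions, a technique from tomography [14]. The optimality proof uses the stability theorem for the Wehrl–Lieb inequality due to Frank, Nicola and Tilli [15]. All results are analytical, and we report no measurements or simulations.

## 2. Cross-polarized four wave mixing with two pumps in an inhomogeneous fiber

Two pumps $a$ and $b$, polarized along one axis of the fiber, create a signal photon $s$ and an idler photon $i$ along the other axis. Detection of the signal heralds the idler. Let $\tau_j$ be the inverse group velocity of field $j$ minus that of the idler. We consider the ordering

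$$0<\tau_a<\tau_s<\tau_b. \tag{1}$$

Let $\delta(z)$ be the local phase mismatch at the carrier frequencies, and let $\phi(z)=\int_0^z\delta(z')\,dz'$. A local change $\delta n$ in the birefringence changes $\delta$ by $\pm(\omega_a+\omega_b)\,\delta n/c$. Changes in core size or doping enter through the same function. We extend $\delta$ beyond the fiber ends in any convenient way, and assume only that it is measurable and grows at most polynomially.

We work to first order in the pair amplitude, with constant group velocities and constant nonlinearity. Loss, group velocity dispersion and nonlinear phase shifts caused by the pumps are neglected. The joint temporal amplitude, which is the Fourier transform of the joint spectral amplitude, is then [10]

$$f(t_s,t_i)\propto E_a(t_i-\tau_az)\,E_b(t_i-\tau_bz)\,e^{i\phi(z)}\,\mathbf 1_{[0,L]}(z),\qquad z=\frac{t_i-t_s}{\tau_s}. \tag{2}$$

Here $E_a$ and $E_b$ are the pump envelopes, $L$ is the fiber length, and each photon's time is measured in its own moving frame. The two times determine the point $z$ at which the pair was created. The pumps collide completely if the factor $\mathbf 1_{[0,L]}$ can be dropped.

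We want every source to emit its idler in the same mode,

$$\psi(t)=(2\pi T^2)^{-1/4}e^{-t^2/4T^2}. \tag{3}$$

Our figure of merit is the fidelity $F=\langle\psi|\rho|\psi\rangle$, where $\rho$ is the idler state heralded by a detector with no spectral or temporal resolution. As shown in Sec. 5.1, $F$ bounds both the purity and the visibility between sources.

## 3. Scheme

### 3.1 Pump intensities

The group velocities define two angles $0<\theta<\zeta<\pi/2$ and a length $\ell$:

$$\tan\theta\tan\zeta=\frac{\tau_a}{\tau_s-\tau_a},\qquad \frac{\tan\theta}{\tan\zeta}=1-\frac{\tau_s}{\tau_b},\qquad \ell=\frac{T}{\tau_s\sin\zeta}. \tag{4}$$

We abbreviate $c_1=\cos\theta$, $s_1=\sin\theta$, $c_2=\cos(\zeta-\theta)$ and $s_2=\sin(\zeta-\theta)$. The angle difference formulas give

$$\ell s_2=Tc_1/\tau_b,\qquad \ell c_2=Ts_1/\tau_a. \tag{5}$$

Choose a collision center $z_0$, which in practice is set by the pump delay. Introduce the coordinates $x=t_i/T$ and $y=-(t_s+\tau_sz_0)\tan\zeta/T$, and put

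$$u=c_1x-s_1y,\qquad v=s_1x+c_1y,\qquad Z=x\sin\zeta+y\cos\zeta. \tag{6}$$

Substitution gives

$$z=z_0+\ell Z,\qquad t_i-\tau_a(z-z_0)=T_au,\qquad t_i-\tau_b(z-z_0)=-T_bv, \tag{7}$$

where $T_a=T(1-\tau_a/\tau_s)/c_1$ and $T_b=T\tau_b\cot\zeta/(\tau_sc_1)$.

Pump $a$ thus depends only on $u$, and pump $b$ only on $v$. Any pair of envelopes can be written as $E_a=A(u)e^{-u^2/4}$ and $E_b=B(v)e^{-v^2/4}$. Since $u^2+v^2=x^2+y^2$, Eq. (2) becomes $f\propto\Psi\,e^{-(x^2+y^2)/4}$ with

$$\Psi=A(u)\,B(v)\,e^{i\phi(z_0+\ell Z)}\,\mathbf 1_{[0,L]}(z_0+\ell Z). \tag{8}$$

From now on, norms and inner products refer to the standard Gaussian measure in $(x,y)$. Averages $\langle\cdot\rangle$ and variances of functions of $z$ are accordingly taken with a Gaussian weight of center $z_0$ and standard deviation $\ell$.

Let $\Pi$ denote averaging over $x$. It is the orthogonal projection onto the functions of $y$. With $Q=1-\Pi$, the fidelity satisfies

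$$1-F=\|Q\Psi\|^2/\|\Psi\|^2. \tag{9}$$

We take $A=e^{i\chi_a}$ and $B=e^{i\chi_b}$, so that the pumps have Gaussian intensities with rms durations $T_a$ and $T_b$. For a uniform fiber, flat phases and a complete collision, $\Psi$ is constant and $F=1$. This is the factorable state of Refs. [7,8].

### 3.2 Pump phases

The unwanted phase in Eq. (8) is a function of $Z$. The pumps can subtract any function of $u$ and any function of $v$. A function of $y$ is harmless, because it acts only on the herald. We therefore approximate $\phi$ by a sum of three such functions.

Let $h_n$ be the orthonormal Hermite polynomials for the standard Gaussian weight. They obey $h_n'=\sqrt n\,h_{n-1}$ and, for unit vectors $e,e'$ and $X=(x,y)$,

$$\big\langle h_n(e\cdot X),\,h_m(e'\cdot X)\big\rangle=\delta_{nm}\,(e\cdot e')^n. \tag{10}$$

Expand $\phi(z_0+\ell Z)=\sum_n\phi_nh_n(Z)$. Whenever the derivatives exist and are square integrable,

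$$\phi_n=\frac{\ell^n\langle\delta^{(n-1)}\rangle}{\sqrt{n!}},\qquad \sum_{n\ge m}\frac{n!}{(n-m)!}\,\phi_n^2=\ell^{2m}\big\langle(\delta^{(m-1)})^2\big\rangle. \tag{11}$$

Write $e_u,e_v,e_y,e_Z$ for the unit vectors of the four coordinates. Their products are

$$e_u\cdot e_v=0,\quad e_Z\cdot e_u=s_2,\quad e_Z\cdot e_v=c_2,\quad e_y\cdot e_u=-s_1,\quad e_y\cdot e_v=c_1,\quad e_Z\cdot e_y=\cos\zeta.$$

We orthogonalize $h_n(y)$ against the orthonormal pair $h_n(u),h_n(v)$. The projection of $h_n(Z)$ onto the span of these three functions is then $a_nh_n(u)+b_nh_n(v)+k_nh_n(y)$, where

$$k_n=\frac{\cos^n\zeta-(c_1c_2)^n-(-s_1s_2)^n}{1-c_1^{2n}-s_1^{2n}},\qquad a_n=s_2^n-k_n(-s_1)^n,\qquad b_n=c_2^n-k_nc_1^n. \tag{12}$$

For $n=1$ we set $k_1=0$. The squared distance from $h_n(Z)$ to the span is

$$d_n^2=1-c_2^{2n}-s_2^{2n}-k_n^2\,(1-c_1^{2n}-s_1^{2n}). \tag{13}$$

In particular, $d_1=d_2=0$ and $d_3=\sqrt3\,s_2c_2\sin\zeta$. The pump phases of the scheme are

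$$\chi_a(u)=-\sum_{n\ge1}a_n\phi_nh_n(u),\qquad \chi_b(v)=-\sum_{n\ge1}b_n\phi_nh_n(v). \tag{14}$$

Both series converge in norm, because the denominator in Eq. (12) is at least $2c_1^2s_1^2$ for $n\ge2$.

## 4. Results

### 4.1 Fidelity of the heralded photon

The part of the inhomogeneity that survives the compensation is measured by

$$\varepsilon(z_0)^2=\sum_{n\ge3}d_n^2\,\phi_n^2. \tag{15}$$

Let $p$ be the Gaussian probability that $z_0+\ell Z$ lies outside the fiber.

**Theorem 1.** *For any profile $\delta$, the phases (14) leave the pair probability unchanged and give*

$$1-F\le\frac{\varepsilon^2+p}{1-p}. \tag{16}$$

*Moreover,*

$$\varepsilon^2\le\min\Big\{\frac{c_1^2}{\tau_b^2},\frac{s_1^2}{\tau_a^2}\Big\}\,T^2\,\mathrm{Var}\,\delta, \tag{17}$$

*and, if $\delta$ is absolutely continuous with $\langle\delta'^2\rangle<\infty$,*

$$\varepsilon^2\le\frac{T^4}{2\tau_s^2\tau_b^2}\,\mathrm{Var}\,\delta'. \tag{18}$$

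The accumulated phase $\phi$ need not be small. By Eq. (18), an offset and a linear drift of any size are removed exactly. If $|\delta'|\le G$, then $\varepsilon^2\le T^4G^2/(2\tau_s^2\tau_b^2)$, however long the collision is and however far the birefringence wanders during it.

*Proof.* The phases do not change $|\Psi|$, so they do not change the pair probability. By construction,

$$\phi+\chi_a+\chi_b=g(y)+w,\qquad g(y)=\phi_0+\sum_{n\ge1}k_n\phi_nh_n(y), \tag{19}$$

where $w$ is real and $\|w\|=\varepsilon$. Since $Qe^{ig(y)}=0$ and $|e^{iw}-1|\le|w|$,

$$\|Q\Psi\|^2\le\|\Psi-e^{ig}\|^2\le\varepsilon^2+p.$$

Together with $\|\Psi\|^2=1-p$, this proves Eq. (16).

To estimate $d_n$, give the polynomials in $\xi=(\xi_1,\xi_2)$ the rotation-invariant inner product in which the monomials $\xi_1^j\xi_2^k/\sqrt{j!k!}$ are orthonormal. For a homogeneous polynomial $P$ of degree $n$,

$$\big\langle (e\cdot\xi)^n/\sqrt{n!},\,P\big\rangle=\sqrt{n!}\,P(e). \tag{20}$$

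By Eq. (10), the map $h_n(e\cdot X)\mapsto(e\cdot\xi)^n/\sqrt{n!}$ preserves inner products. In this norm, Bombieri's inequality [16] states that $\|P_1P_2\|\ge\|P_1\|\,\|P_2\|$ for homogeneous polynomials.

Take $m$ pairwise non-parallel unit vectors $e_j$. Let $N$ be the product of the $m$ unit linear forms that vanish on them. By Eq. (20), $P$ is orthogonal to every $(e_j\cdot\xi)^n$ exactly when $P=NR$ for a homogeneous polynomial $R$ of degree $n-m$. For $n<m$ this forces $P=0$.

For $n\ge m$, Eq. (20) also gives $\sqrt{(n-m)!}\,|R(e_Z)|\le\|R\|$. The distance from $h_n(Z)$ to the span of the $h_n(e_j\cdot X)$ is therefore

$$\sup_{R\neq0}\frac{\sqrt{n!}\,|N(e_Z)R(e_Z)|}{\|NR\|}\le\sqrt{\frac{n!}{(n-m)!}}\;\frac{|N(e_Z)|}{\|N\|}. \tag{21}$$

For the full set $\{e_u,e_v,e_y\}$, the left side is $d_n$. It is positive for $n\ge3$ because $N(e_Z)\ne0$.

Any subset of the three directions gives an upper bound on $d_n$. The ratio $|N(e_Z)|/\|N\|$ equals $s_2$ for $\{e_v\}$, $c_2$ for $\{e_u\}$, and $s_2\sin\zeta/\sqrt{1+c_1^2}$ for $\{e_v,e_y\}$. From Eq. (11),

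$$\sum_{n\ge2}n\phi_n^2=\ell^2\,\mathrm{Var}\,\delta,\qquad \sum_{n\ge3}n(n-1)\phi_n^2=\ell^4\,\mathrm{Var}\,\delta'.$$

Equations (17) and (18) now follow from Eqs. (4) and (5) and the inequality $c_1^2/(1+c_1^2)\le1/2$. ∎

### 4.2 Comparison with tuning the pump frequencies and delay

The usual way to align two sources is to tune the pump frequencies and the delay. With the intensities of Sec. 3.1, this means choosing $z_0$ and taking $\chi_a$ and $\chi_b$ to be linear. For a complete collision and a constant gradient $\delta'$, the best such fidelity can be found exactly.

Let $Z'$ be formed from the same $y$ as $Z$ and an independent copy of $x$. Equation (9) gives

$$F=\big\langle\exp\big[i\delta'\ell^2(Z^2-Z'^2)/2+i\alpha(Z-Z')\big]\big\rangle,$$

where the tuning sets the real number $\alpha$. The variables $Z-Z'$ and $Z+Z'$ are independent, with variances $2\sin^2\zeta$ and $2(1+\cos^2\zeta)$. Averaging over $Z+Z'$ leaves $e^{i\alpha(Z-Z')}$ multiplied by a positive Gaussian, so $\alpha=0$ is best. Hence

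$$F_{\rm tuned}=\big[1+\delta'^2\ell^4(1-\cos^4\zeta)\big]^{-1/2}. \tag{22}$$

This tends to zero as the photon becomes longer. In the same fiber, the phases (14) give $F=1$ for every $T$.

For a general smooth profile, expanding Eq. (9) to second order in the phase gives

$$1-F_{\rm tuned}\simeq\sum_{n\ge2}(1-\cos^{2n}\zeta)\,\phi_n^2.$$

This is of order $T^4$ at a generic point, and of order $T^6$ at a non-degenerate extremum of $\delta$. Phase shaping gives order $T^6$ at a generic point and, as we show next, order $T^8$ at the best point.

### 4.3 Optimality among all pump envelopes

The scheme uses Gaussian intensities and a least-squares choice of phases. One might expect amplitude shaping, pulse trains or very different phases to do better. For complete collisions, let $F_{\rm opt}$ be the supremum of $F$ over all square-integrable complex envelopes $E_a,E_b$. The group velocities and the target (3) are held fixed.

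**Theorem 2.**

*(a) Let $\delta=\lambda\delta_1$ with $\delta_1$ bounded, and fix $T$. As $\lambda\to0$,*

$$1-F_{\rm opt}=\inf_{z_0}\varepsilon(z_0)^2+o(\lambda^2). \tag{23}$$

*(b) Fix a profile with bounded continuous derivatives $\delta''$, $\delta'''$ and $\delta''''$. Suppose that $\delta''$ has a zero and that the pair $(\delta'',\delta''')$ stays bounded away from $(0,0)$. Let $J$ be the infimum of $|\delta'''|$ over the zeros of $\delta''$. As $T\to0$,*

$$1-F_{\rm opt}=\frac{d_4^2J^2}{24}\Big(\frac{T}{\tau_s\sin\zeta}\Big)^8\big[1+o(1)\big]. \tag{24}$$

*In both cases the phases (14), with a suitable $z_0$, attain the stated value to this accuracy.*

The best place for the collision is thus an inflection point of the phase mismatch. The proof has three parts. We first show that good pumps must be nearly Gaussian, then derive a general lower bound, and finally take the two limits.

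**Part 1: good pumps are nearly Gaussian.** Regard the functions of $(x,y)$ as states of two oscillators. The constant function is the vacuum, and the coherent state $|\alpha\rangle_y$ is the function $\exp(\alpha y-\alpha^2/2-|\alpha|^2/2)$. The operator $\Pi$ projects oscillator $x$ onto its vacuum. The rotation (6) acts as a beam splitter, so that

$$|0\rangle_x|\alpha\rangle_y=|-s_1\alpha\rangle_u\,|c_1\alpha\rangle_v.$$

For a unit vector $A$, put $q_A(\alpha)=|\langle\alpha|A\rangle|^2$. Let $D_A$ be the distance from $A$ to the set of coherent states with arbitrary global phase. The main theorem of Ref. [15], applied to the convex function $q^\mu$, states that for each $\mu>1$ there is a constant $C_\mu>0$ such that

$$\mu\int q_A(\alpha)^\mu\,\frac{d^2\alpha}{\pi}\le1-C_\mu D_A^2. \tag{25}$$

**Lemma.** *Every unit vector $\Phi=A(u)B(v)$ lies within $K\|Q\Phi\|$ of a state $e^{i\beta}|0\rangle_x|\alpha\rangle_y$, where $K$ depends only on $\theta$.*

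*Proof.* Normalize $A$ and $B$, and resolve the identity of oscillator $y$ in coherent states. This gives

$$1-\|Q\Phi\|^2=\int q_A(-s_1\alpha)\,q_B(c_1\alpha)\,\frac{d^2\alpha}{\pi}.$$

Apply Hölder's inequality with exponents $\mu=1/s_1^2$ and $\mu'=1/c_1^2$, and rescale $\alpha$ in each factor. By Eq. (25),

$$1-\|Q\Phi\|^2\le(1-C_\mu D_A^2)^{s_1^2}\,(1-C_{\mu'}D_B^2)^{c_1^2}.$$

Hence $D_A$ and $D_B$ are $O(\|Q\Phi\|)$. The vector $\Phi$ is therefore within $O(\|Q\Phi\|)$ of a product of coherent states in $u$ and $v$.

Such a product has the form $e^{i\beta}|\alpha'\rangle_x|\alpha\rangle_y$. Its image under $Q$ has norm $(1-e^{-|\alpha'|^2})^{1/2}$, which must also be $O(\|Q\Phi\|)$. Since $\||\alpha'\rangle-|0\rangle\|^2\le2(1-e^{-|\alpha'|^2})$, we may replace $\alpha'$ by zero. ∎

**Part 2: a lower bound for arbitrary pumps.** Take any pumps, normalize $\Psi$, and write $\sigma=\sqrt{1-F}$. Define

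$$\nu(z_0)^2=\sum_{n\ge3}n\phi_n^2.$$

We claim that there is a center $z_0$ for which

$$\sigma\ge\varepsilon(z_0)-o(\eta),\qquad \eta=\sigma+\nu(z_0). \tag{26}$$

Here $o(\eta)/\eta\to0$ as $\eta\to0$, uniformly over all pumps and profiles. The constants implied below depend only on $\theta$ and $\zeta$.

*Locating the collision.* Since $|\Pi\Psi|\le\Pi|\Psi|$ pointwise, we have $\|Q|\Psi|\|\le\sigma$. The modulus $|\Psi|=|A(u)|\,|B(v)|$ is a product, so the Lemma applies to it.

Taking moduli cannot increase distances. Therefore $|\Psi|$ is within $K\sigma$ of a coherent state of $y$ with real amplitude. That state is a Gaussian displaced along $y$, and a displacement along $y$ is the same as a change of $z_0$. We choose $z_0$ to remove it, so that

$$\big\||\Psi|-1\big\|\le K\sigma. \tag{27}$$

*Controlling the pump phases.* Let $r=\sum_{n\ge3}\phi_nh_n(Z)$, so that $\|r\|\le\nu$. Since $d_1=d_2=0$, the difference $\phi-r$ is a sum of functions of $u$, $v$ and $y$.

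We absorb the first two functions into the pumps. We discard the third, because a phase depending only on $y$ commutes with $Q$. The state is now $e^{ir}\Phi$, where $\Phi$ is a product in $(u,v)$ and $|\Phi|=|\Psi|$. By Eq. (27),

$$\|Q\Phi\|\le\sigma+\|(e^{ir}-1)\Phi\|\le\sigma+\|r\|+2K\sigma=O(\eta).$$

By the Lemma, $\Phi$ is within $O(\eta)$ of a coherent state of $y$. By Eq. (27), the modulus of that state is within $O(\eta)$ of 1. Its phase is linear in $y$, so the phase factor is a product in $(u,v)$ and commutes with $Q$. Removing this factor, we may assume that

$$\|\Phi-1\|=O(\eta). \tag{28}$$

*Testing against the residual.* The function $w$ of Eq. (19) is orthogonal to all functions of $u$, all functions of $v$ and all functions of $y$. It also satisfies $\langle w,r\rangle=\varepsilon^2$. In particular $Qw=w$, and so

$$|\langle w,e^{ir}\Phi\rangle|\le\varepsilon\sigma. \tag{29}$$

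We evaluate the left side using the identity

$$e^{ir}\Phi=ir+\Phi+(e^{ir}-1-ir)+(e^{ir}-1)(\Phi-1). \tag{30}$$

The first term contributes $i\varepsilon^2$.

For the second term, write $\Phi=(A_0+\tilde A(u))(B_0+\tilde B(v))$. Here each factor has unit norm, $A_0$ and $B_0$ are constants, and $\tilde A$ and $\tilde B$ have zero mean. The component of $\Phi$ with zero mean in $u$ has norm $\|\tilde A\|$, so $\|\tilde A\|\le\|\Phi-1\|$. The same holds for $\tilde B$. Only the product $\tilde A\tilde B$ can overlap with $w$, so $|\langle w,\Phi\rangle|=O(\varepsilon\eta^2)=O(\eta^3)$.

By Eq. (28), the last two terms contribute at most

$$\varepsilon\,\|e^{ir}-1-ir\|+O(\eta)\,\|w\,(e^{ir}-1)\|.$$

Both norms in this expression are $o(\eta)$. To see this, note that $r/\eta$ and $w/\eta$ belong to the set of zero-mean functions whose Hermite components $g_n$ of degree $n$ obey $\sum_n n\|g_n\|^2\le1$. This set is compact, because each degree is finite dimensional and the tails are uniformly small.

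Any sequence of pumps and profiles with $\eta\to0$ therefore has a subsequence along which $r/\eta$ and $w/\eta$ converge almost everywhere and are dominated by one square-integrable function. Along this subsequence, $(e^{ir}-1-ir)/\eta$ and $w(e^{ir}-1)/\eta$ tend to zero almost everywhere. They are bounded by $2|r|/\eta$ and $2|w|/\eta$, respectively. Dominated convergence shows that both norms are $o(\eta)$. Since the sequence was arbitrary, the estimate is uniform.

Equation (29) now gives $\varepsilon^2\le\varepsilon\sigma+o(\eta^2)$. If $\varepsilon>\sigma$, then $(\varepsilon-\sigma)^2\le\varepsilon(\varepsilon-\sigma)=o(\eta^2)$. This proves Eq. (26).

**Part 3: the two limits.** Theorem 1 with $p=0$ gives $1-F_{\rm opt}\le\inf\varepsilon^2$. It remains to prove the matching lower bounds.

In case (a), $\nu\le\ell\,|\lambda|\sup|\delta_1|$ for every $z_0$, and we need only consider pumps with $\sigma=O(\lambda)$. Equation (26) gives $\sigma\ge\inf\varepsilon-o(\lambda)$, which proves Eq. (23).

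In case (b), Eq. (11) and Taylor's theorem give, uniformly in $z_0$,

$$\phi_3=\frac{\ell^3\delta''(z_0)}{\sqrt6}+O(\ell^5),\qquad \phi_4=\frac{\ell^4\delta'''(z_0)}{\sqrt{24}}+O(\ell^5),\qquad \sum_{n\ge5}n\phi_n^2=O(\ell^{10}).$$

Choosing $z_0$ among the zeros of $\delta''$ shows that $\inf\varepsilon\le d_4J\ell^4/\sqrt{24}+O(\ell^5)$.

Conversely, if $\varepsilon(z_0)=O(\ell^4)$, then $\delta''(z_0)=O(\ell)$ because $d_3>0$. By hypothesis, $|\delta'''|$ is then bounded below near $z_0$. Hence $\delta''$ has a zero within $O(\ell)$ of $z_0$, and $|\delta'''(z_0)|\ge J-O(\ell)$. It follows that

$$\inf\varepsilon=d_4J\ell^4/\sqrt{24}+O(\ell^5).$$

Finally, $\nu=O(\ell^3)$ and $\nu\le\sqrt3\,\varepsilon/d_3+O(\ell^4)$. For pumps with $\sigma=O(\ell^4)$, Eq. (26) gives

$$\sigma\ge[1-o(1)]\,\varepsilon(z_0)-o(\ell^4)\ge[1-o(1)]\inf\varepsilon.$$

This proves Eq. (24). ∎

### 4.4 Removing the residual with control pulses

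Theorem 2 is a limit on what two pumps can do. In principle it can be passed with additional light.

Suppose that $M$ control pulses, which do not take part in the FWM, walk completely through all four fields. Control $k$ has power $I_k(t-\tau_kz)$, where $t$ is time in the idler frame. The $\tau_k$ are distinct from each other and from $\tau_i=0$, $\tau_a$, $\tau_s$ and $\tau_b$. Through cross phase modulation, field $j$ gains a phase $\gamma_{jk}I_k$ per unit length.

Let $W_k'=I_k$. We integrate the phase along the pumps up to the creation point, and along the photons after it. Apart from a constant, this adds $\Gamma_kW_k(t_i-\tau_kz)$ to the phase of Eq. (2), where

$$\Gamma_k=\sum_{j=a,b}\frac{\gamma_{jk}}{\tau_j-\tau_k}-\sum_{j=s,i}\frac{\gamma_{jk}}{\tau_j-\tau_k}.$$

If every $\Gamma_k$ is nonzero, the infimum over pumps and controls obeys

$$\inf\,(1-F)\le\sum_{n\ge M+3}\phi_n^2\le\frac{\ell^2\,\mathrm{Var}\,\delta}{M+3}. \tag{31}$$

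To prove this, note that $M+3$ directions are now available. By the argument preceding Eq. (21), the terms of $\phi$ with $n\le M+2$ are exactly a sum of polynomials in these directions.

Let $g_k$ be the polynomial assigned to control $k$. On a long interval, take $I_k=I_k^0-g_k'/\Gamma_k$, with the constant $I_k^0$ large enough to make $I_k\ge0$. Take $I_k=0$ elsewhere. On the interval this cancels $g_k$ up to a linear phase, which the pump frequencies remove. The region outside the intervals can be given arbitrarily small Gaussian weight. The proof of Eq. (16) then gives Eq. (31).

Within the model, every fiber can thus approach $F=1$ at a fixed photon duration. We have not bounded the control energy or the Raman noise that it would add, and the rest of the paper does not use control pulses.

## 5. Multiple identical sources

### 5.1 Identical photons from different fibers

Suppose that each of $\mathcal N$ fibers is pumped with its own phases (14), for the same target $\psi$, and that every infidelity is at most $\Delta\le1/2$. The purities and the Hong–Ou–Mandel visibilities then satisfy

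$$\mathcal P_j=\mathrm{Tr}\,\rho_j^2\ge(1-\Delta)^2,\qquad V_{jk}=\mathrm{Tr}\,\rho_j\rho_k\ge(1-2\Delta)^2. \tag{32}$$

The first bound holds because $\rho_j$ has an eigenvalue of at least $F_j$.

For the second, $\sqrt{V_{jk}}$ is the Hilbert–Schmidt norm of $\rho_j^{1/2}\rho_k^{1/2}$. Insert $|\psi\rangle\langle\psi|$ and its complement between the two factors. The first term has norm $\sqrt{F_jF_k}$, and the second has norm at most $\sqrt{(1-F_j)(1-F_k)}$. The triangle inequality completes the proof.

Neither bound depends on $\mathcal N$ or on any similarity between the profiles. All $\mathcal N$ heralded photons occupy $\psi$ with probability $\prod_jF_j\ge1-\mathcal N\Delta$.

### 5.2 Heralded single photons in the telecom O-band

We keep the photon wavelengths of Ref. [5], about 810 nm and 1310 nm, and its measured birefringence of $3.57\times10^{-4}$. The birefringent contribution to the phase mismatch is then $4.5\times10^3\ \mathrm{m^{-1}}$.

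The ordering (1) can be met by placing pump $a$ on the opposite side of the zero-dispersion wavelength from the idler. If that wavelength is near 1.42 µm, suitable pumps lie near 1550 nm and 740 nm, on the fast axis. Each pump is then 35 THz from the nearest photon.

We take $\tau_s=16$ ps/m and $\tau_b=24$ ps/m. The dispersive mismatch is approximately $2\pi\times35\ \mathrm{THz}\times(\tau_s+\tau_b)/2$, which balances the birefringent contribution. We take $\tau_a=16/49$ ps/m, adjustable through the wavelength of pump $a$, so that $\tan\zeta=1/4$ and $\tan\theta=1/12$. These walk-offs are representative of silica. They are not measured values for the fiber of Ref. [5].

Consider all fibers whose birefringence changes by at most 1% per meter, so that $|\delta'|\le45\ \mathrm{m^{-2}}$. The profile is otherwise arbitrary. Centering the collision in a fiber with $L\ge10\ell$ gives $p<6\times10^{-7}$. Equations (16), (18), (22) and (32) give the following values.

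| | $T=0.3$ ps | $T=1$ ps |
|---|---|---|
| Idler bandwidth (FWHM) | 3.6 nm | 1.1 nm |
| Pump durations $T_a$, $T_b$ | 0.29 ps, 1.8 ps | 0.98 ps, 6.0 ps |
| Fiber length | 0.8 m | 2.7 m |
| $1-F$ with frequency and delay tuning, constant 1%/m drift | $4.1\times10^{-3}$ | $0.30$ |
| $1-F$ with phases (14), same drift | $<10^{-6}$ | $<10^{-6}$ |
| $1-F$ with phases (14), every profile in the class | $<5.7\times10^{-5}$ | $<6.9\times10^{-3}$ |
| Purity, every profile in the class | $>99.98\%$ | $>98.6\%$ |
| Visibility, any two fibers in the class | $>99.97\%$ | $>97.2\%$ |

No spectral filtering of either photon is used, so these values cost nothing in heralding efficiency.

### 5.3 Rough fibers, calibration and neglected effects

The theory also covers non-differentiable profiles, such as the exponentially correlated fluctuations used in Ref. [10]. Let $\delta$ be stationary, with variance $\sigma_\delta^2$ and correlation length $l$. Its spectral density obeys $S(k)\le\sigma_\delta^2/(\pi lk^2)$.

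Since $\varepsilon^2$ is a quadratic form in $\delta$, Eqs. (17) and (18) can be applied to each Fourier component. The ensemble average therefore satisfies

$$\overline{\varepsilon^2}\le\frac{T^2}{\tau_b^2}\int S(k)\min\Big\{1,\frac{k^2T^2}{2\tau_s^2}\Big\}\,dk\le\frac{2\sqrt2}{\pi}\,\frac{\sigma_\delta^2T^3}{l\,\tau_s\tau_b^2}. \tag{33}$$

This bound is again independent of the collision length. For 1% rms fluctuations, $l=1$ m and $T=0.3$ ps, it is below $5.4\times10^{-3}$. Short-scale roughness thus leaves a weaker guarantee than slow drift.

The scheme requires knowledge of the profile. By Eq. (2), $\phi(z)$ appears directly in the phase of the joint temporal amplitude, which is accessible by phase-sensitive stimulated emission tomography [17].

Suppose that the phases are computed from an estimate $\hat\delta$, with accumulated phase $\hat\phi$. The Gaussian Poincaré inequality in $x$ gives $\|Q(\phi-\hat\phi)\|\le\|\partial_x(\phi-\hat\phi)\|$. Absorbing $\Pi(\phi-\hat\phi)$ into $g(y)$, we find that Eq. (16) remains valid with $\varepsilon$ replaced by

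$$\varepsilon[\hat\delta]+\frac{T}{\tau_s}\big\langle(\delta-\hat\delta)^2\big\rangle^{1/2}. \tag{34}$$

For $T=0.3$ ps and $|\hat\delta'|\le45\ \mathrm{m^{-2}}$, an rms error of $1\ \mathrm{m^{-1}}$ still gives $F>99.9\%$. This error corresponds to about 0.02 nm in the locally phase matched signal wavelength.

All of these bounds are statements about the model of Sec. 2. As an order-of-magnitude estimate only, a dispersion of $|\beta_2|=20\ \mathrm{ps^2/km}$ at the idler and pump $a$ would add an infidelity of $(\beta_2\ell/4T^2)^2\approx2\times10^{-5}$ for $T=0.3$ ps. Multi-pair emission and the nonlinear phase shifts of the pumps [18] vanish in the low-gain limit, but will matter at high brightness. Raman noise at the proposed pump wavelengths would have to be measured.

## 6. Conclusion

We have shown that the temporal phases of two colliding pumps can take the place of fiber homogeneity in a heralded single photon source. The phases are explicit, cancel a linear drift exactly, and give a rigorous fidelity bound for an arbitrary profile. For weak inhomogeneity and for short photons, their error matches to leading order the least that any pump envelopes can achieve in a complete collision.

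The number of identical sources obtainable from a spool is then no longer set by the length of its homogeneous sections. In the O-band example, the model guarantees a purity above 99.98% and a visibility above 99.97% for any number of sources. The single-pump source of Ref. [5] reaches a purity of 85% and allows about four. Our values are predictions, and testing them requires a phase-resolved measurement of each fiber and a shaped pump pair for each source.

## References

1. E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).
2. "Spectrally multiplexed and scalable sources of pure single photons in thin-film lithium niobate," arXiv:2612.38320 (2026).
3. B. J. Smith, P. Mahou, O. Cohen, J. S. Lundeen and I. A. Walmsley, "Photon pair generation in birefringent optical fibers," arXiv:0909.4319 (2009).
4. C. Söller, O. Cohen, B. J. Smith, I. A. Walmsley and C. Silberhorn, Phys. Rev. A **83**, 031806 (2011).
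5. J. Lugani, R. J. A. Francis-Jones, J. Boutari and I. A. Walmsley, Opt. Express **28**, 5147 (2020); arXiv:1907.05477.
6. K. Kapoor, D. B. Kim, K. Shetty and V. O. Lorenz, "Near-infrared and telecommunication-wavelength photon-pair source in optical fiber," arXiv:2602.15207 (2026).
7. B. Fang, O. Cohen, J. B. Moreno and V. O. Lorenz, Opt. Express **21**, 2707 (2013).
8. J. B. Christensen, C. J. McKinstrie and K. Rottwitt, Phys. Rev. A **94**, 013819 (2016).
9. Y. Zhang, R. Spiniolas, K. Shinbrough, B. Fang, O. Cohen and V. O. Lorenz, "Dual-pump approach to photon-pair generation: demonstration of enhanced characterization and engineering capabilities," arXiv:1904.05278 (2019).
10. J. G. Koefoed, S. M. M. Friis, J. B. Christensen and K. Rottwitt, "Spectrally pure heralded single photons by spontaneous four-wave mixing in a fiber: reducing impact of dispersion fluctuations," arXiv:1706.03514 (2017).
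11. M. Borghi and L. Pavesi, "Mitigating indistinguishability issues in photon pair sources by delayed-pump intermodal four wave mixing," arXiv:2201.00670 (2022).
12. B. A. Ash et al., "Programmable nonlinearity within nanophotonic waveguides," arXiv:2610.02024 (2026).
13. A. B. U'Ren et al., Laser Phys. **15**, 146 (2005); arXiv:quant-ph/0611019.
14. B. F. Logan and L. A. Shepp, Duke Math. J. **42**, 645 (1975); M. E. Davison and F. A. Grünbaum, Commun. Pure Appl. Math. **34**, 77 (1981).
15. R. L. Frank, F. Nicola and P. Tilli, "The generalized Wehrl entropy bound in quantitative form," arXiv:2307.14089 (2023). The inequality without the remainder term is due to E. H. Lieb, Commun. Math. Phys. **62**, 35 (1978).
16. B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, J. Number Theory **36**, 219 (1990).
17. I. Jizan et al., "Phase-sensitive tomography of the joint spectral amplitude of photon pair sources," Opt. Lett. **41**, 4803 (2016).
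18. B. Bell, A. McMillan, W. McCutcheon and J. Rarity, "On the effects of self- and cross-phase modulation on photon purity for four-wave mixing photon-pair sources," arXiv:1504.03776 (2015).
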